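# Proving the Relationship between Height and Spacing in Coalescing Barchan Dunes, with a Bound for the Coupled Map Lattice Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the relationship between height and spacing in a two-dimensional model of migrating and coalescing barchan dunes. If a dune of height $h$ has width $h^b$ and length $h^c$, the spacing exponents along and across the wind are $\alpha=1+c$ and $\beta=b$, and the height grows as $t^{1/(2+c)}$. Matching upper and lower bounds are proved for steady and transient states, without a mean-field approximation. For the coupled map lattice model we prove a one-sided bound, which excludes the mass exponent 2.4 for large dunes.

**Keywords:** barchan dune, coalescence, coupled map lattice, scaling exponents

## 1. Introduction

Moving dunes bury roads and pipelines, so one would like to predict how high they become and how far apart they stand. Field data suggest that the height $H$ and the spacing $L$ obey $L\sim H^a$, with $a$ between 0.58 and 1.92 [1].

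Shibata and Taguchi [2] separated the directions along and across the wind,

$$L_\parallel\sim H^\alpha,\qquad L_\perp\sim H^\beta. \tag{1}$$

They argued that $\alpha+\beta$ should equal the exponent 2.4 of the observed mass–height law [3]. Their simulations of a coupled map lattice (CML) model [4] gave $2.4\pm0.5$ in steady states and similar values in transient states. Their argument assumes (1), and it does not determine $\alpha$, $\beta$ or the growth rate.

Dune fields have also been simulated as systems of interacting dunes [5–9]. Hersen *et al.* [10] showed that collisions coarsen a field. Durán *et al.* [11] obtained a mean-field relation between the spacing and the first two moments of the dune width. In probability theory, sharp growth exponents have been proved for coalescing clusters which diffuse on a line at mass-dependent rates [12]. We know of no proof of (1), or of a growth exponent, for a two-dimensional dune field.

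Here we give such a proof for a model whose units are whole dunes. It determines $\alpha$ and $\beta$ separately, together with the dependence on time and on the amount of sand. We also prove inequalities for the CML model itself.

Section 2 lists the empirical laws and defines height and spacing. Section 3 contains the models and the results, which are discussed in Section 4. Two estimates are proved in the appendices.

## 2. Experimental Laws and Assumptions

A dune of height $h$ is assumed to have width $w$ across the wind, length $\ell$ along the wind, and mass $m$, where

$$w=h^b,\qquad \ell=h^c,\qquad m=h^d,\qquad d=1+b+c. \tag{2}$$

We allow any $c>0$ and $0<b<1+c$. Similar shapes have $b=c=1$. The value $d=2.4$ corresponds to $b=c=0.7$ if width and length stay proportional. Our second input is Bagnold's law, by which the speed of a dune is proportional to $1/h$ [13].

Let $M$ be the total mass. Averages over dunes are weighted by mass,

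$$\langle f\rangle=\frac1M\sum_n m_nf_n,\qquad H=\langle h\rangle. \tag{3}$$

This is the counterpart of the height used in [2], which is proportional to $\sum h^2/\sum h$ over lattice sites.

In Section 2 of [2], the spacings are the sides of the area belonging to one dune. We take this area to be the ground from which the dune has collected its sand. Choose two grains of the $n$th dune independently. Let $L_{\parallel,n}$ and $L_{\perp,n}$ be the mean distances between their starting points, along and across the wind, and put

$$L_\parallel=\langle L_{\parallel,n}\rangle,\qquad L_\perp=\langle L_{\perp,n}\rangle. \tag{4}$$

We will see that these lengths can also be read from a single picture of the field.

The answer can be guessed by a sweeping estimate of the kind used for ballistic aggregation [14]. In a time $t$ a dune sweeps an area $wt/h$. If the sand layer has thickness about $X$, then $h^d\sim Xh^bt/h$, that is, $h\sim(Xt)^{1/(2+c)}$. However, collisions depend on differences of speed, and the surviving dunes might have nearly equal speeds, as cars do on a one-lane road [15]. The main task is to control this effect.

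## 3. Models and Results

The ground is an $l\times l$ square with periodic boundaries, and the wind blows along the $x$ axis. Each unit cell initially carries a sand layer with thickness in $[0,X]$. The thicknesses are arbitrary, provided $M\ge Xl^2/4$. The uniform random initial state of [2] satisfies this with probability tending to one.

A dune has a rectangular footprint $\ell\times w$ around its centre. The coalescence model has three rules.

1. **Start.** The sand of each non-empty cell forms a dune at the centre of the cell.
2. **Coalescence.** Two dunes whose footprints meet are replaced by one dune at their centre of mass. This is repeated instantly, in a fixed order, until all footprints are disjoint.
3. **Migration.** A dune is in class $k\in\mathbb Z$ if $r^k\le h<r^{k+1}$, where $1<r^d\le5/4$. After coalescence, a dune in the same class as one of its parents keeps that parent's speed. Every other new dune, and every dune at $t=0$, receives the downwind speed $v=\xi/r^k$. The numbers $\xi\in[1/2,2]$ are independent and have a common probability density bounded by $\kappa$.

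At most one parent can share the class of the new dune, because $r^d<2$. Both $r-1$ and the scatter of $\xi$ may be arbitrarily small, so Bagnold's law can be imposed to any accuracy. Some scatter is necessary, since identical dunes with identical speeds never meet. Apart from this scatter, the model is a purely merging version of those in [5–8].

Below, $C$ denotes a positive constant which may change from line to line, and $f\asymp g$ means $g/C\le f\le Cg$. **The constants never depend on $t$, $X$, $l$ or the initial layer.**

We regard each grain as sitting at the centre of its dune. Rule 1 moves it by at most $1/2$ in each direction.

**Lemma 1.** *While the height of its dune rises from $h'$ to $h$, coalescence moves a grain by a total of at most $(d/b)(h^b-h'^b)$ across the wind and $(d/c)(h^c-h'^c)$ along it.*

*Proof.* Let masses $m_1$ and $m_2$ merge into $m$. Their centres differ by at most $m^{b/d}$ across the wind. The grains of the first dune therefore move by at most

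$$\frac{m_2}{m}\,m^{b/d}\le\int_{m_1}^{m}s^{b/d-1}\,ds.$$

Add these integrals over successive mergers. The other direction is treated in the same way. ∎

Put $H_{st}=(Xl)^{1/(1+c)}$, and take $l$ so large that $H_{st}\ge\max(1,X)$. Lemma 1 gives $h^d\le Xl\,(1+2(d/b)h^b)$ for every dune, and hence $h\le CH_{st}$. Since $b,c<1+c$, we may also take $l$ so large that all widths and lengths remain below $l/2$.

The next lemma reduces the scaling relations to two inequalities.

**Lemma 2.** *Let $H_*\ge\max(1,X)$ and $L_*=H_*^{1+c}/X$. Suppose that at some time*

$$\langle1/h\rangle\le B/H_*,\qquad L_\parallel\le B\,(L_*+\langle h^c\rangle). \tag{5}$$

*Then, with constants depending only on $B$, $b$ and $c$,*

$$H\asymp H_*,\qquad L_\parallel\asymp H_*^{1+c}/X,\qquad L_\perp\asymp H_*^b. \tag{6}$$

*Proof.* Choose two grains of the $n$th dune. By Markov's inequality, with probability at least $1/2$ their starting points differ by at most $4L_{\parallel,n}$ and $4L_{\perp,n}$ in the two directions. The corresponding rectangle around the first point held at most $64XL_{\parallel,n}L_{\perp,n}$ of sand. This and Lemma 1 give

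$$m_n\le128XL_{\parallel,n}L_{\perp,n},\qquad L_{\perp,n}\le1+2(d/b)h_n^b. \tag{7}$$

Treating $h_n<1$ and $h_n\ge1$ separately, we get $h_n^{1+c}\le1+CXL_{\parallel,n}$. Put $Y=\langle h^{1+c}\rangle$. From (5), Jensen's inequality and $X\le H_*$,

$$Y\le CH_*^{1+c}+CH_*Y^{c/(1+c)}.$$

Thus $Y\le CH_*^{1+c}$, and $\langle h^p\rangle\le CH_*^p$ for $0<p\le1+c$. Since $1\le H_*^c\le L_*$, the three upper bounds in (6) follow from (5) and (7).

Jensen's inequality also gives $\langle h^p\rangle\ge(H_*/B)^p$ for all $p>0$. The case $p=1$ is the lower bound on $H$. By the Cauchy–Schwarz inequality and (7),

$$128XL_\parallel L_\perp\ge\langle h^{d/2}\rangle^2\ge B^{-d}XL_*H_*^b.$$

The upper bound on each spacing now gives the lower bound on the other. ∎

Under (5), Markov's inequality shows that the dunes with $H/C\le h\le CH$ hold at least half of the sand. Call them the main dunes. Their number is $\asymp Xl^2/H^d$ and their total width is $\asymp Xl^2/H^{1+c}$. Hence a line parallel to the wind meets them at a mean interval $\asymp L_\parallel$, and the area per main dune is $\asymp L_\parallel L_\perp$. One picture of the field therefore determines both spacings up to constants.

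### 3.1 Scaling Relation in Steady States

Only finitely many mergers can occur. We call the state after the last one the steady state.

**Theorem 1.** *With probability one, the steady state satisfies*

$$H\asymp(Xl)^{1/(1+c)},\qquad L_\parallel\asymp H^{1+c}/X,\qquad L_\perp\asymp H^b. \tag{8}$$

*The constants depend only on $b$ and $c$.*

*Proof.* With probability one the final speeds are all different. Two dunes whose projections on the $y$ axis overlap would then collide, so $\sum_nw_n\le l$. Therefore

$$\langle h^{-1-c}\rangle=\frac1M\sum_nw_n\le\frac4{Xl},$$

and $\langle1/h\rangle\le4/H_{st}$. Also $L_\parallel\le l/2$. Lemma 2 applies with $H_*=H_{st}$ and $L_*=l$. ∎

### 3.2 Scaling Relation in Transient States

We first consider a given time, and then the approach to the steady state.

#### 3.2.1 A Fixed Time

**Theorem 2.** *Let $\delta>0$ and $\max(1,X)\le(Xt)^{1/(2+c)}\le H_{st}$. With probability at least $1-\delta$, the state at time $t$ satisfies*

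$$H\asymp(Xt)^{1/(2+c)},\qquad L_\parallel\asymp H^{1+c}/X,\qquad L_\perp\asymp H^b. \tag{9}$$

*The constants depend only on $b,c,r,\kappa$ and $\delta$.*

*Proof.* Put $H_*=(Xt)^{1/(2+c)}$, so that $L_*=t/H_*$. The mean distance which a grain has covered by migration is

$$\Lambda=\int_0^t\langle v\rangle\,ds.$$

The height of a grain's dune never decreases, so $\langle1/h\rangle\le2\Lambda/t$ at time $t$. The starting points of two grains of one dune differ by at most the sum of their displacements. By Lemma 1,

$$L_\parallel\le2\Lambda+1+2(d/c)\langle h^c\rangle.$$

By Markov's inequality and Lemma 2, it is enough to prove

$$\mathbb E\Lambda\le CL_*, \tag{10}$$

where $\mathbb E$ is the expectation over the numbers $\xi$.

Write $\Lambda=\sum_k\Lambda_k$, where $\Lambda_k$ is the contribution of dunes in class $k$. The classes with $r^k>H_*$ together contribute at most $2t/H_*=2L_*$. Now fix a class with $\eta=r^k\le H_*$.

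A *stage* is the life of a dune in this class, from the moment it receives its speed until it becomes part of a dune of a higher class. Different stages contain different grains, so there are at most $M/\eta^d$ of them.

The function $(r^s-1)/s$ increases with $s$, and $r^d-1\le1/4$. Thus Lemma 1 shows that, during one stage, coalescence moves the centre by a total of at most

$$\eta^b/4\ \text{ across the wind},\qquad \eta^c/4\ \text{ along the wind}. \tag{11}$$

Say that a stage *lies on the line $y$* if its initial centre is within $\eta^b/4$ of that wind-parallel line. By (11), its footprint meets the line throughout the stage.

Let $\nu(y)$ be the number of stages on the line, and $\tau(y)$ the sum of their durations within $[0,t]$. Each stage lies on a band of lines of width $\eta^b/2$. Its mass is at most $5\eta^d/4$ and its speed is at most $2/\eta$. Denoting the average over $y$ by a bar, we obtain

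$$\bar\nu\le\nu_0\equiv\frac{Xl}{\eta^{1+c}},\qquad \Lambda_k\le\frac{20\,\eta^c}{Xl}\,\bar\tau. \tag{12}$$

The following estimate limits the number of dunes which can travel on one line without colliding. It is proved in Appendix A.

**Lemma 3.** *Fix a class, a line and times $s\ge T>0$. Suppose that $N$ stages on the line begin in $[s-T,s)$, and that $K$ of them still exist at time $s+T$. Then*

$$K\le C\sqrt{Nl\eta/T}+2\ln(1+N)+R, \tag{13}$$

*where $C$ depends only on $\kappa$, and $R\ge0$ is a random variable with $\mathbb ER\le2$.*

Take $T=2^{-i}t$ and divide $[0,t)$ into $2^i$ windows of length $T$. A stage with duration in $(2T,4T]$ is counted by $K$ for the window in which it begins. We sum (13) over the windows and use $\sum\sqrt N\le\sqrt{2^i\nu}$. The total duration of these stages has expectation at most

$$C\,\mathbb E\left[\sqrt{\nu l\eta t}+t\,(1+\ln(1+\nu))\right].$$

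We use this for $i=2,\dots,I$. The remaining stages have total duration at most $2^{1-I}t\nu$. All these bounds are increasing and concave in $\nu$, so (12) gives

$$\mathbb E\bar\tau\le C\left[2^{-I}t\nu_0+I\sqrt{\nu_0l\eta t}+It\,(1+\ln(1+\nu_0))\right].$$

Put $z=\eta/H_*\le1$ and $\lambda=l/L_*\ge1$. Then $\nu_0=\lambda z^{-1-c}$, and

$$\mathbb E\Lambda_k\le CL_*\left[\frac{2^{-I}}z+Iz^{c/2}+Iz^c\,\frac{1+\ln(1+\lambda z^{-1-c})}{\lambda}\right].$$

The last fraction is at most $C(1+|\ln z|)$. Choosing $I=2+\lceil2\log_2(1/z)\rceil$, we get

$$\mathbb E\Lambda_k\le CL_*\,(1+|\ln z|)^2\,z^{\min(1,c/2)}. \tag{14}$$

The values $z=r^k/H_*\le1$ form a geometric sequence, so the sum of (14) over $k$ is at most $CL_*$. This proves (10). ∎

#### 3.2.2 Time Dependence

The range of Theorem 2 ends at $t_{st}=lH_{st}$. Afterwards $\langle1/h\rangle$ cannot increase, and $L_\parallel\le l/2$. Hence Lemma 2 continues to apply with $H_*=H_{st}$.

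Put $\theta=\min(1,t/t_{st})$. For each $t$ with $(Xt)^{1/(2+c)}\ge\max(1,X)$, we have with probability at least $1-\delta$

$$\frac{H(t)}{H_{st}}\asymp\theta^{\epsilon},\qquad \frac{L_\parallel(t)}{l}\asymp\theta^{\epsilon_\parallel},\qquad \frac{L_\perp(t)}{H_{st}^b}\asymp\theta^{\epsilon_\perp}, \tag{15}$$

where

$$\epsilon=\frac1{2+c},\qquad\epsilon_\parallel=\frac{1+c}{2+c},\qquad\epsilon_\perp=\frac b{2+c}. \tag{16}$$

A scaling form of this type was assumed in [2]. Here it follows from the dynamics, up to constant factors. In steady and transient states alike,

$$\boxed{\alpha=1+c,\qquad\beta=b,\qquad\alpha+\beta=d.} \tag{17}$$

### 3.3 Bound for the CML Model

The shape law (2) was an input above, whereas the CML model generates its own shapes. We now ask which shapes it allows.

The model of [2] has a height $h_t(x)\ge0$ at each site of a lattice, which we take to be periodic and of size $l\times l$. Initially $0\le h_0\le X$. One step consists of saltation and creep.

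In saltation, an amount $1.3-\tanh\Delta h$ flies a distance $1+\tanh\Delta h$, where $\Delta h$ is the height difference along the wind. We allow any treatment of fractional distances and nearly bare sites which conserves sand, keeps $h\ge0$, and sends at most a fixed amount $Q$ across each bond. For rounding or linear interpolation, $Q=4.6$ suffices.

In creep, an amount $D|\Delta h|$ moves downhill across every nearest-neighbour bond whose height difference exceeds $\mu=0.67$. We update the bonds simultaneously and assume $0<D<1/4$.

For $\eta>0$, an *$\eta$-dune* is a connected component of $\{h_t>\eta/2\}$ whose summit has height at least $\eta$. Distances are measured by $|u|=|u_1|+|u_2|$.

**Theorem 3.** *There is a constant $A$, depending only on $Q,D,\mu$, such that $\max h_t\le X+A\sqrt t$ for all $t$. If $t\ge X^2$ and $\eta\le Al$, every $\eta$-dune contains all sites at distance less than $\eta/(2A)$ from its summit. Its mass $m$, and the area $S$ of the system per $\eta$-dune, satisfy*

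$$m\ge\frac{\eta^3}{8A^2},\qquad S\ge\frac{\eta^3}{8A^2X}. \tag{18}$$

*Proof.* Appendix B proves the bound on $\max h_t$, and shows that for $t\ge X^2$ and all $x,u$,

$$|h_t(x+u)+h_t(x-u)-2h_t(x)|\le A|u|. \tag{19}$$

Let $x$ be the summit and $\rho=\eta/(2A)$. We use induction on $|u|<\rho$. If all sites closer to $x$ belong to the dune, then $x+u$ and $x-u$ are adjacent to it. The site $x-u$ either belongs to the dune or has height at most $\eta/2$. In both cases $h_t(x-u)\le h_t(x)$. By (19),

$$h_t(x+u)\ge h_t(x)-A|u|>\eta/2,$$

so $x+u$ belongs to the dune.

Since $\rho\le l/2$, the sites $x+u$ with $|u|<\rho$ are distinct. There are at least $\rho^2$ of them, so $m\ge\rho^2\eta/2$. The total mass is at most $Xl^2$, which gives the bound on $S$. ∎

Thus any power law which persists to arbitrarily large CML dunes has $b\ge1$, $c\ge1$ and $d\ge3$. Distances between summits grow at least linearly with height. At fixed $X$, a law $S\sim H^{\alpha+\beta}$ requires $\alpha+\beta\ge3$.

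## 4. Discussions

Table I compares our results with the numerical estimates of [2].

| Model and state | $\alpha$ | $\beta$ | $\alpha+\beta$ | $\epsilon$ |
|---|---|---|---|---|
| CML simulation [2], steady | $0.8\pm0.5$ | $1.6\pm0.1$ | $2.4\pm0.5$ | – |
| CML simulation [2], time series | $0.7\pm0.2$ | $1.5\pm0.4$ | $2.2\pm0.4$ | $0.11\pm0.02$ |
| CML, large dunes at fixed $X$ (Theorem 3) | $\ge1$ | $\ge1$ | $\ge3$ | $\le1/2$ |
| Coalescence (Theorems 1 and 2) | $1+c$ | $b$ | $d$ | $1/(2+c)$ |
| Coalescence, $b=c=1$ | $2$ | $1$ | $3$ | $1/3$ |
| Coalescence, $b=c=0.7$ | $1.7$ | $0.7$ | $2.4$ | $10/27$ |

*Table I. Measured and proved exponents.*

In the coalescence model, the sum rule of [2] and the equality of steady and transient exponents are now theorems. The two directions differ for a simple reason. Sand moves sideways only by about one dune width, so the rest of a dune's mass must be collected along the wind. For $b=c=0.7$, both exponents lie in the observed range [1].

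The sum rule carries the factor $1/X$, namely $L_\parallel L_\perp\asymp H^d/X$. This matters when the height is varied by changing the amount of sand, as in the steady-state measurements of [2].

For the CML model we have obtained inequalities only. We have not shown that its dunes grow without bound, or that they follow the coalescence model. Theorem 3 does show that a mass exponent of 2.4 can hold there only over a limited range of heights.

Our formulas do not reproduce the separate exponents of [2], where the larger one is found across the wind and the growth is slower. The settings differ in three ways. The spacing in [2] is measured by a Fourier peak. The linear fit given there corresponds to $H\simeq0.93X+0.54$, so those dunes are about as high as the initial layer. Finally, our steady state is set by the system size.

Real barchans also lose sand, exchange it and split, and these processes can stop the growth [8, 9, 11]. Equations (15)–(17) give the exponents for coalescence alone, against which their effect can be measured.

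## Appendix A: Proof of Lemma 3

We adapt the first-moment bound for longest increasing subsequences [16]. The difficulty is that the place where a stage begins depends on all earlier speeds. (A different adaptive problem, in which the distributions of the values depend on the past, is studied in [17].)

**Surviving speeds vary little.** Consider $q+1\ge2$ of the stages which survive until $s+T$. Their footprints are disjoint and meet the same line, so neighbouring centres are more than $\eta^c$ apart in $x$. By (11), coalescence changes such a gap by at most $\eta^c/2$ in total. Hence their cyclic order never changes while they exist.

Number them in the downwind direction, starting from the oldest, and let $g_i$ be the gap ahead of the $i$th. Then

$$\eta^c<g_i(s+T)\le g_i(s)+(v_{i+1}-v_i)T+\eta^c/2.$$

Thus $v_i-v_{i+1}\le g_i(s)/T$. The gaps add up to $l$, and the speed differences around the circle add up to zero. Therefore the numbers $u_i=\eta v_i$ satisfy

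$$\sum_{i=1}^q|u_i-u_{i-1}|\le V\equiv2l\eta/T. \tag{A1}$$

For independent copies of $\xi$ in a *fixed* order, (A1) has probability at most $(2\kappa V)^q/q!$. Indeed, given $u_0$, the $q$ increments have joint density at most $\kappa^q$, and (A1) confines them to a set of volume $(2V)^q/q!$.

**The dependence of the order on the past costs at most $4^q$.** Whether a new stage is one of the $N$ stages in the lemma is known before its speed is drawn. We may therefore take their numbers $\xi$, in order of creation, from a separate independent sequence. This does not change the law of the process. Simultaneous creations are ordered by a fixed rule.

Fix $q+1$ indices of this sequence, and call the corresponding stages the members. Condition on all other random numbers. The history up to the creation of a member, including its position, is then a function of the values $\xi$ of the older members.

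Suppose that all members are created and survive. Their downwind order gives a list $u=(u_0,\dots,u_q)$ satisfying (A1), with the oldest at place 0. To the places $1,\dots,q$ attach the Cartesian tree [18] of creation order. Its root is the place of the oldest member among them, and its two subtrees are built in the same way from the places on either side. In any interval of places, the oldest member occupies the unique node of least depth. There are at most $4^q$ binary trees with $q$ nodes.

We claim that the list and the tree determine the place of every member. Suppose the places of the $j$ oldest members are known. The list gives their values $\xi$. These determine the gap between them in which the next member is created. Since the order is preserved, this gap corresponds to a known interval of places. The next member is the oldest in that interval, so the tree gives its place. The claim follows by induction.

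Consequently, different orders with the same tree give disjoint sets of lists. The joint density of the members' values is invariant under permutations. So the probabilities of all orders with one tree add up to at most $(2\kappa V)^q/q!$. Summing over trees,

$$\Pr(\text{all members are created and survive})\le\frac{(8\kappa V)^q}{q!}. \tag{A2}$$

**Sum over the members.** Let $K_n$ be the number of survivors among the first $n$ indices, and put $a_n=\mathrm e^2\sqrt{8\kappa nV}$. For an integer $q\ge a_n$, (A2) and $q!\ge(q/\mathrm e)^q$ give

$$\Pr(K_n\ge q+1)\le\binom n{q+1}\frac{(8\kappa V)^q}{q!}\le n\left(\frac{8\mathrm e^2\kappa nV}{q^2}\right)^q\le n\,\mathrm e^{-2q}.$$

Define

$$R=1+\sup_{n\ge1}\,\max\{0,\;K_n-1-a_n-2\ln(1+n)\}.$$

For $x\ge0$,

$$\Pr(R>1+x)\le\sum_{n\ge1}\frac{n\,\mathrm e^{-2x}}{(1+n)^4}\le\mathrm e^{-2x}.$$

Hence $\mathbb ER\le2$. Taking $n=N$ gives (13), and the case $N=0$ is trivial. ∎

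## Appendix B: Smoothing by Creep

Let $e_1,e_2$ be the unit vectors, and put $\nabla_af(x)=f(x)-f(x-e_a)$. Let $p_s$ be the $s$-step distribution of the random walk with $p_1(0)=1-4D$ and $p_1(\pm e_a)=D$.

Saltation replaces $h_t$ by $g=h_t-\nabla_1J$, where $|J|\le Q$. Creep without a threshold would replace $g$ by $p_1*g$. The threshold suppresses a flux of at most $D\mu$ on each bond. Therefore

$$h_{t+1}=p_1*h_t-\sum_{a=1}^2\nabla_aF_{a,t},\qquad|F_{a,t}|\le Q+D\mu.$$

By iteration,

$$h_t=p_t*h_0-\sum_{s=0}^{t-1}\sum_{a=1}^2(\nabla_ap_s)*F_{a,t-1-s}. \tag{B1}$$

Put $\sigma=2\min(D,1-4D)$. We may regard each step of the walk as being, with probability $\sigma$, a fair choice between $0$ and $e_a$. Condition on which steps are of this kind, say $n$ of them, and on the values of all other steps. The remaining distribution is binomial. Its first difference has $\ell^1$ norm equal to twice its maximum, which is at most $2/\sqrt{n+1}$. The mean of $1/(n+1)$ is at most $1/(\sigma(s+1))$. Hence

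$$\|\nabla_ap_s\|_1\le\frac2{\sqrt{\sigma(s+1)}}. \tag{B2}$$

Periodic boundaries cannot increase this norm. Equations (B1) and (B2) give $\max h_t\le X+C\sqrt t$.

Now write $\delta_u^2f(x)=f(x+u)+f(x-u)-2f(x)$. This operator is a product of two differences, each of which is a sum of $|u|$ shifted unit differences. We split $p_s$ into three convolution factors with nearly equal numbers of steps, and apply (B2) to each. Together with the direct bound $4\|\nabla_ap_s\|_1$, this gives

$$\|\delta_u^2\nabla_ap_s\|_1\le C\min\{(s+1)^{-1/2},\;|u|^2(s+1)^{-3/2}\}.$$

Splitting at $s+1=|u|^2$ shows that the sum over $s$ is at most $C|u|$. For the first term of (B1), the bound (B2) gives

$$|\delta_u^2(p_t*h_0)|\le\frac{CX|u|}{\sqrt{t+1}}\le C|u|\qquad(t\ge X^2).$$

This proves (19). ∎
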